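\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Blow-up of clustered helical vortices]
{Blow-up of clustered helical vortices and the critical exponent for the energy balance of the forced 3D Euler equations}
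\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study helical solutions without swirl of the Euler equations in $\R^3$. The force belongs to $L^1_tL^2$ and the axial component of its curl to $L^1_tL^p$, so that the energy and the $L^p$ norm of the axial vorticity stay bounded. We prove that $p=4/3$ is the critical exponent for the energy balance. For every $p<4/3$ we construct a smooth solution, driven by an arbitrarily small force, whose energy concentrates in two helical tubes that collapse onto each other and reach infinity in finite time. All the energy is lost at that time. For $p\ge 4/3$ no energy can be lost. For $4/3\le p<2$ we obtain blow-up in infinite time, at rates arbitrarily close to the optimal exponent.
\end{abstract}

\maketitle

\section{Introduction and main results}

An ideal incompressible fluid filling $\R^3$ and subject to a body force $\ff$ obeys
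\begin{equation}\label{euler}
\partial_t\vv+(\vv\cdot\nabla)\vv=-\nabla P+\ff,\qquad \nabla\cdot\vv=0 .
\end{equation}
This paper deals with helical solutions without swirl. These are invariant under the screw motions generated by $\vec\zeta=(x_2,-x_1,k)$, and are orthogonal to $\vec\zeta$. After a dilation we may take $k=1$.

We recall the reduction to the plane $x_3=0$, see \cite{ET}. For $x\in\R^2$ let
\[
b=\sqrt{1+|x|^2},\qquad K(x)=\frac1{b^2}\begin{pmatrix}1+x_2^2&-x_1x_2\\-x_1x_2&1+x_1^2\end{pmatrix},\qquad (a_1,a_2)^\perp=(a_2,-a_1).
\]
A stream function $\varphi$ on $\R^2$ defines a divergence free helical field $\vv[\varphi]$ without swirl, whose values on $x_3=0$ are $(v_1,v_2)=(K\nabla\varphi)^\perp$ and $v_3=x_1v_2-x_2v_1$. Its curl is $\omega\vec\zeta$, where $\omega=-\dv(K\nabla\varphi)$. If $\vv=\vv[\varphi]$ and $\ff=\vv[\Phi]$, then \eqref{euler} is equivalent to
\begin{equation}\label{vort}
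\partial_t\omega+\nabla^\perp\varphi\cdot\nabla\omega=g,\qquad \omega=-\dv(K\nabla\varphi),\qquad g=-\dv(K\nabla\Phi).
\end{equation}
Norms of helical quantities are taken over the plane $x_3=0$, and $\|\cdot\|$ is the $L^2$ norm. Thus $\|\vv\|^2=\int K\nabla\varphi\cdot\nabla\varphi\,dx$ is twice the kinetic energy per unit length of the axis, and
\begin{equation}\label{dual}
\|\ff\|=\sup\Big\{\int g\,\xi\,dx:\ \int K\nabla\xi\cdot\nabla\xi\,dx\le1\Big\}.
\end{equation}
We call a finite energy solution \emph{regular} on $[0,T)$ if $\omega$ and $g$ are smooth, have zero mean, and have compact support in $x$, locally uniformly in $t\in[0,T)$. Regular solutions satisfy
\begin{equation}\label{apriori}
\big|\|\vv(t)\|-\|\vv(t_0)\|\big|\le\int_{t_0}^t\|\ff\|,\qquad \|\omega(t)\|_{L^p}\le\|\omega(t_0)\|_{L^p}+\int_{t_0}^t\|g\|_{L^p}.
\end{equation}
The natural forces for a theory with vorticity in $L^p$ are therefore those with $\ff\in L^1_tL^2$ and $g\in L^1_tL^p$.

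Since \eqref{vort} is a transport equation, its known theory runs parallel to that of planar flows. Global well-posedness for bounded vorticity is proved in \cite{AS,Du,ET,GZ}. Weak solutions with vorticity in $L^p$ are constructed in \cite{BLN} for $p>4/3$ and in \cite{JLN} for $p>1$. Solutions concentrated near helices are studied in \cite{CW0,DDMW,DLM}, and clusters of several tubes near one helix in \cite{AMY,CW,GM}. In particular, Cao and Wan proved the following.

\begin{thmA}[\cite{CW}]
Let $q=\frac\alpha2|x|^2+\beta$ be positive in a disc centered at the origin, and let $x_0$ be a strict local maximum point, up to rotation, of $q^2\sqrt{\det K}$. For every $m\ge1$ the unforced Euler equations in the cylinder over this disc have a family of rigidly rotating helical solutions whose vorticity is supported in $m$ tubes. These tubes collapse onto the helix through $x_0$ as their thickness tends to zero.
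\end{thmA}

In Theorem A the collapse takes place as a parameter tends to zero. Motivated by the multi-bubble solutions of the Schr\"odinger equation in \cite{MR}, Cao and Wan asked whether clustered helical solutions can blow up \emph{in time}, either finite or infinite.

The obstacle is \eqref{apriori}. In a cylinder, a bound for $\omega$ in any $L^p$ with $p>1$ makes the velocity compact in $L^2$, so the energy cannot concentrate. In the same way, inviscid limits of planar periodic flows satisfy the energy balance for every $p>1$, see \cite{CLNS}, and \cite{LN} for forced flows. In the whole space, however, $K$ degenerates at infinity. This reflects the stretching of helical vortex lines that move away from the axis. We show that stretching defeats \eqref{apriori} exactly when $p<4/3$.

Our first result gives blow-up in finite time.

\begin{theorem}\label{thm1}
Let $1<p<4/3$ and $\eta\in(0,1)$. There are $T<\infty$ and a regular solution on $[0,T)$, with $\varphi(t)\in C_c^\infty(\R^2)$, such that
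\begin{equation}\label{small}
\|\vv(0)\|=1,\qquad \|\omega(0)\|_{L^1\cap L^p}+\int_0^T\big(\|\ff\|+\|g\|_{L^1\cap L^p}\big)\,dt\le\eta .
\end{equation}
As $t\to T$ the following hold.
\begin{enumerate}
\item $\|\vv(t)\|$ has a limit, which is at least $1-\eta$.
\item $\vv(t)$ is supported in $\{|b-R(t)|\le2\}$, where $R(t)\to\infty$.
\item There are two helical tubes, whose radii and mutual distance tend to zero, outside which the energy of $\vv(t)$ tends to zero. Moreover $\|\vv(t)\|_{L^\infty}\to\infty$.
\end{enumerate}
Extended by zero for $t\ge T$, the triple $(\varphi,\omega,g)$ is a $C^\infty$ solution of \eqref{vort} on $\R^2\times[0,\infty)$. Its energy drops to zero at time $T$.
\end{theorem}

The second result shows that the range of $p$ is optimal, including the endpoint. Put
\[
\beta_p=\frac{p}{4(p-1)},\qquad\text{so that}\quad \beta_p\le1\iff p\ge\frac43 .
\]

\begin{theorem}\label{thm2}
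Let $4/3\le p<\infty$ and $T\le\infty$. Consider a regular solution on $[0,T)$ with $\int_0^T(\|\ff\|+\|g\|_{L^p})\,dt<\infty$, and set $M=\sup_t(\|\vv\|+\|\omega\|_{L^p})$. For $0\le t_0<t<T$ and $1\le R_1<R_2$,
\begin{equation}\label{tight}
\|\vv(t)\|_{L^2(|x|>R_2)}\le\|\vv(t_0)\|_{L^2(|x|>R_1)}+\int_{t_0}^t\|\ff\|+C_p\Bigg(\frac{M^3(t-t_0)}{\int_{R_1}^{R_2}r^{-\beta_p}\,dr}\Bigg)^{1/2}.
\end{equation}
If $T<\infty$, then $\vv(t)$ converges strongly in $L^2$ as $t\to T$, so the energy balance holds on $[0,T]$. If $T=\infty$ and $p>4/3$, then for every $A>0$
\begin{equation}\label{speed}
\limsup_{t\to\infty}\|\vv(t)\|^2_{L^2(|x|>At^{1/(1-\beta_p)})}\le C_pM^3A^{\beta_p-1}.
\end{equation}
\end{theorem}

The third result gives blow-up in infinite time. It shows that for $4/3<p<2$ the exponent $\frac1{1-\beta_p}=\frac{4(p-1)}{3p-4}$ in \eqref{speed} cannot be lowered.

\begin{theorem}\label{thm3}
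Let $4/3\le p<2$, $1/2<\beta<\beta_p$ and $\eta\in(0,1)$. There is a regular solution on $[0,\infty)$ which satisfies \eqref{small} and (1)--(3) of Theorem \ref{thm1} with $T=\infty$, and for which
\[
R(t)=t^{\frac1{1-\beta}+o(1)},\qquad \|\vv(t)\|_{L^\infty}\ge t^{\frac{\beta}{1-\beta}+o(1)} .
\]
\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm3} answer the question of \cite{CW} in the whole space and in the presence of a small force. We do not prove the corresponding statements for $\ff=0$. In Theorem \ref{thm1} some force is unavoidable, because smooth unforced solutions are global. By \eqref{small}, the work of the force cannot account for the energy that is lost. The use of forces small in $L^1_tL^2$ goes back to Shnirelman \cite{Sh}, and forces with curl in $L^1_tL^p$ appear in the non-uniqueness theorem of Vishik \cite{V}.
\end{remark}

\begin{remark}
The exponent $\beta_p$ has a simple meaning. Take two antiparallel tubes at distance $R$ from the axis, with circulations $\pm\Gamma$, and with thickness and separation of order $a$. They cut the plane $x_3=0$ in an area $V\sim Ra^2$, and their energy is of order $R\Gamma^2$. If the energy and $\|\omega\|_{L^p}\sim\Gamma V^{1/p-1}$ are of order one, their speed is $\Gamma/a\sim R^{\beta_p}$.

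For $p=\infty$ and axisymmetric flows this computation is due to Childress \cite{Ch}. It requires the pair to shed circulation as it travels, which is the eroding dipole of Childress, Gilbert and Valiant \cite{CGV}. We borrow this mechanism from them. The resulting bound $t^{4/3}$ was proved by Lim and Jeong \cite{LJ}, and its optimality is the subject of the recent preprint \cite{Col}. Energy conservation for axisymmetric flows with unbounded vorticity is studied in \cite{NS}. The exponent $4/3$ in \cite{BLN} has a different origin, namely the local integrability of $\omega\nabla\varphi$.
\end{remark}

We now describe the construction. An eroding dipole with the critical scaling has no small parameter, and we do not construct one. We use instead dipoles in which the circulation within distance $\rho$ of a center behaves like $\rho^{s}$, where the \emph{slope} $s$ is small. These are close to a pair of point vortices and can be found by a contraction argument. When such a dipole moves outward, its size decreases like $R^{-1/(2s)}$, which is far too fast for the $L^p$ bound.

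Two operations repair this at little cost. The dipole can be turned around. Also, its deep interior can be altered, since it holds little energy. So the dipole moves outward, partly with slope $2\sigma$, then turns and moves inward with slope $\sigma$, growing until it has almost recovered its size. Because the slopes differ, it ends farther from the axis than it began. Repeating this cycle gives any prescribed power law between size and distance. We let $\sigma\to0$ along the cycles, so that the costs are summable.

The paper is organized as follows. Section 2 introduces the approximate dipoles and a weighted estimate for the Laplacian. In Section 3 we correct them to exact travelling waves of the planar Euler equations. Section 4 solves the linear problems that describe erosion, radial motion and turning. In Section 5 we estimate the force needed for these motions in the helical equations. Theorems \ref{thm1} and \ref{thm3} are proved in Section 6, and Theorem \ref{thm2} in Section 7.

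\section{Approximate solutions}

We write $A\lesssim B$ if $A\le CB$, where $C$ does not depend on the parameters $\sigma,\tau,\delta,R,n$ introduced below. We write $A\approx B$ if $A\lesssim B\lesssim A$. The bracket is $\{A,B\}=\nabla^\perp A\cdot\nabla B$.

For $x\ne0$ let $y_2$ be the polar angle and $y_1=\int_1^{|x|}\sqrt{1+r^2}\,dr/r$. Then $b$ is a function of $y_1$, and
\[
b'=1-b^{-2},\qquad dx=\mu\,dy,\qquad \mu=b-b^{-1}.
\]
In these coordinates \eqref{vort} becomes
\begin{equation}\label{iso}
\mu\,\partial_t\omega+\{\varphi,\omega\}=\mu g,\qquad \mu\omega=-\dv(b^{-1}\nabla\varphi),\qquad \|\vv\|^2=\int b^{-1}|\nabla\varphi|^2dy .
\end{equation}
On small scales this is the planar Euler equation. Until the end of Section 4 we work in a plane with variable $z=(X,Y)$, identified with $X+iY$.

Put $z_0=(0,1)$ and $\rho=|z-z_0|$. The stream function of a pair of point vortices, in the frame moving with them, is
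\[
\Psi_0=\log\frac{|z+z_0|}{|z-z_0|}-\frac Y2=-\log\rho+c_0+q,\qquad c_0=\log2-\frac12 .
\]
Here $q$ is harmonic in $Y>-1$ and $q=O(\rho^2)$. For $Y\ge0$ and $z\neq z_0$ we have $\Psi_0=YQ$, where $Q$ is analytic and
\begin{equation}\label{Q}
Q\le\frac2{\rho^2}-\frac12,\qquad Q(X,0)=\frac2{1+X^2}-\frac12,\qquad Q\gtrsim1\ \text{ on }\ S=[-1,1]\times[0,\tfrac12].
\end{equation}
Let $D=\{Y>0,\ \Psi_0>0\}\cup\{z_0\}$ and $D_1=\{Y>0,\ \rho<3\}$, so that $D\subset D_1$.

The holomorphic function $\mathfrak w=e^{-iz/2}(z-i)/(z+i)$ has modulus $e^{-\Psi_0}$. It has one simple zero, and its only critical points are $\pm\sqrt3$, both nondegenerate. By the maximum principle and the argument principle, $\mathfrak w$ maps $D$ conformally onto the unit disc. The boundary of $D$ consists of the segment $[-\sqrt3,\sqrt3]$ and an arc $\mathcal C=\{Q=0\}$, which meets the line $Y=0$ transversally. In particular
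\begin{equation}\label{layer}
|D_1\cap\{|\Psi_0|\le d\}|\lesssim d\,|\log d|,\qquad 0<d\le\tfrac12 .
\end{equation}
Set $\ell_0=c_0-\Psi_0=\log\rho-q$. For $\ell<c_0$ define $\lambda(\ell)$ by $\pi e^{2\lambda(\ell)}=|D\cap\{\ell_0<\ell\}|$.

\begin{lemma}\label{lemgeo}
(i) As $\ell\to-\infty$, the function $\lambda(\ell)-\ell$ and its derivatives are $O(e^{2\ell})$. If $d=c_0-\ell\le\frac12$, then $|\lambda'|\lesssim|\log d|$ and $|\lambda''|\lesssim d^{-1}|\log d|$.

(ii) There is $\Theta_1\in C^\infty(D\setminus\{z_0\})$, odd in $X$, with
\begin{equation}\label{theta1}
\{\Psi_0,\Theta_1\}=1-\lambda'(\ell_0)\,(z-z_0)\cdot\nabla\ell_0 .
\end{equation}
Near $z_0$ we have $|\Theta_1|+\rho|\nabla\Theta_1|\lesssim\rho^4$. Where $\Psi_0=d\le\frac12$ we have $|\Theta_1|+d|\nabla\Theta_1|\lesssim|\log d|^2$. There the higher derivatives of $\lambda$ and $\Theta_1$ are bounded by powers of $1/d$.

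(iii) There is $\Theta_2\in C^\infty(\R^2)$, odd in $X$, such that in $D_1\setminus S$, away from $z_0$,
\[
\big|(z-z_0)\cdot\nabla\Psi_0+\{\Psi_0,\Theta_2\}\big|\lesssim|\Psi_0| .
\]
\end{lemma}

\begin{proof}
Let $Z(\ell+i\vartheta)=\mathfrak w^{-1}(e^{\ell-c_0+i\vartheta})$, so that $\ell_0(Z)=\ell$. With $A=\pi e^{2\lambda}$,
\begin{equation}\label{area}
\int_0^{2\pi}|Z'|^2d\vartheta=A'=2\lambda'A,\qquad \int_0^{2\pi}\operatorname{Re}\big(\overline{(Z-i)}\,Z'\big)\,d\vartheta=2A .
\end{equation}
For $d\le\frac12$ we have $|Z'|\lesssim d_*^{-1/2}$, where $d_*\ge d$ is the distance from $\ell+i\vartheta$ to the points corresponding to $\pm\sqrt3$. By Cauchy's estimate, each further derivative costs a factor $1/d$. Since $\int d_*^{-1}d\vartheta\lesssim|\log d|$, this gives the bounds in (i) near $c_0$. The bounds at $-\infty$ follow from $q=O(\rho^2)$ and analyticity.

In the variables $(\ell,\vartheta)$, equation \eqref{theta1} reads
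\[
\partial_\vartheta\Theta_1=|Z'|^2-\lambda'(\ell)\operatorname{Re}\big(\overline{(Z-i)}\,Z'\big).
\]
The right side has zero mean by \eqref{area}. Let $\Theta_1$ be its primitive with zero mean. It is odd in $X$ by uniqueness, and the bounds near $\partial D$ follow from those for $Z'$. Near $z_0$, both $|Z'|^2$ and the right side of \eqref{theta1} are $O(\rho^2)$, together with their derivatives in $(\ell,\vartheta)$. This proves (ii).

The expression in (iii) vanishes along a level curve of $\Psi_0$ if $d\Theta_2=X\,dY-(Y-1)\,dX$ along that curve. We use this relation to define $\Theta_2$ on the union of $\mathcal C$ and $\{Y=0,\ |X|\ge1\}$, with value zero at the top of $\mathcal C$. This union contains no loop and its pieces meet transversally. Hence $\Theta_2$ has a smooth extension that is odd in $X$. The expression then vanishes on the zero set of $\Psi_0=YQ$ outside $S$, so it is $O(|YQ|)$ there.
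\end{proof}

Let $\sigma>0$ be small and $u_0\in\R$. A \emph{$(\sigma,u_0)$-profile} is a smooth function $\Gamma:\R\to(0,\infty)$ whose slope $s=\Gamma'/\Gamma$ satisfies
\begin{equation}\label{profile}
\begin{cases}
\sigma/2\le s\le2,\quad |s'|\le\frac1{10},\quad |s^{(j)}|\le C_j&\text{on }\R,\\
s=2&\text{on }(-\infty,u_0-40],\\
s\le2\sigma,\quad |s^{(j)}|\le C_j\sigma&\text{on }[u_0,\infty),
\end{cases}
\end{equation}
with fixed constants $C_j$. Up to normalization, $\Gamma(u)$ will be the circulation along a streamline enclosing the area $e^{2u}$. The size of the whole dipole is measured by a parameter $\tau$, and we always assume
\[
\delta:=e^{u_0-\tau}\le e^{-1/\sigma}.
\]
We define the following functions, which depend on $\tau$:
\[
m(\ell)=\frac{\Gamma(\tau+\ell)}{\Gamma(\tau)},\qquad \Omega(\ell)=e^{-2\ell}m'(\ell),\qquad H(\ell)=\int_\ell^0m .
\]
The function $\Omega$ is constant for $\ell\le\log\delta-40$. Differentiation gives
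\begin{equation}\label{Omid}
\partial_\tau\Omega+(s(\tau)-2)\Omega=\Omega',\qquad \Big|\frac{e^{2\ell}\Omega'}{m}\Big|=|2s-s^2-s'|(\tau+\ell)\le1.1 .
\end{equation}
Put $\delta_*=e^{-42}\delta$ and $\nu=\sigma+\mathbf 1_{\{\rho\le3\delta\}}$. If $\delta_*\le\rho\le3$ and $|\ell-\log\rho|\le1$, then \eqref{profile} gives
\begin{equation}\label{mbounds}
\begin{gathered}
\rho^{2\sigma}\lesssim m\lesssim1,\qquad \nu+|1-m|\lesssim\sigma\rho^{-1/20},\\
|m'|+|\partial_\tau m|\lesssim\nu m,\qquad |\Omega'|+|\partial_\tau\Omega'|\lesssim\nu m\rho^{-2}.
\end{gathered}
\end{equation}
For $\ell$ in a bounded set, $m-1$, $\Omega$ and their derivatives in $(\ell,\tau)$ are $O(\sigma)$.

Let $\cG=\cG^-$ and $\cG^+$ be the Dirichlet and Neumann Green operators of $-\Delta$ in $\{Y>0\}$. The approximate dipole is
\[
\bar\omega=\Omega(\log\rho)\mathbf 1_{\{\rho<1\}},\qquad \bar\psi=\cG\bar\omega=\bar H(\log\rho)+\log|z+z_0| ,
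\]
where $\bar H(\ell)=H(\ell)$ for $\ell\le0$ and $\bar H(\ell)=-\ell$ for $\ell>0$. It satisfies
\begin{equation}\label{enbar}
\int\bar\omega=2\pi,\qquad \int_{Y>0}|\nabla\bar\psi|^2=2\pi\int_{-\infty}^0m^2\,d\ell+2\pi\log2\approx\sigma^{-1}.
\end{equation}

Corrections will be sought in the space $\cX$ of functions supported in $\overline{D_1}$ with finite norm $\|w\|_\cX=\|\rho^{-1/2}w\|_{L^2}$. For $w\in\cX$ the integrals defining $\cG^\pm w(z_0)$ and $\nabla\cG^\pm w(z_0)$ converge absolutely and are $O(\|w\|_\cX)$. We set
\[
\cK^\pm w=\cG^\pm w-\cG^\pm w(z_0)-\nabla\cG^\pm w(z_0)\cdot(z-z_0),\qquad \cK=\cK^- .
\]

\begin{lemma}\label{lemK}
In $D_1$ we have $\cK^\pm=\cK_0+\cK_1^\pm$, where
\[
\|\rho^{-2}\cK_0w\|_\cX\le\tfrac45\|w\|_\cX,\qquad |\cK_0w|\lesssim\rho^{3/2}\|w\|_\cX,\qquad |\cK_1^\pm w|\lesssim\rho^2\|w\|_\cX .
\]
\end{lemma}

\begin{proof}
Move the origin to $z_0$, and let $\cK_0$ have the kernel
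\[
k(z,z')=-\frac1{2\pi}\Big(\log\frac{|z-z'|}{|z'|}+\frac{z\cdot z'}{|z'|^2}\Big).
\]
The integral $\int k^2|z'|\,dz'$ converges, and by scaling it equals $C|z|^3$. This gives the pointwise bound for $\cK_0$.

For the first inequality, we may assume by density that $w$ is smooth and supported away from the origin. Then $\cK_0w$ is $O(\rho^2)$ at the origin and $O(\rho)$ at infinity. Regard $\rho^{-3/2}\cK_0w$ and $\rho^{1/2}w$ as functions of $\log\rho$ and the angle, with dual variables $\xi\in\R$ and $j\in\mathbb Z$. Since $-\Delta\cK_0w=w$, their Fourier transforms differ by the factor $j^2-(\frac32+i\xi)^2$. Its modulus is at least $|j^2-\frac94|\ge\frac54$, and Plancherel's theorem gives the claim.

The remainder $\cK_1^\pm w$ comes from the image potential. This potential is $O(\|w\|_\cX)$ in $D_1$ and harmonic in $\{\rho<1\}$, which gives the last bound.
\end{proof}

\section{Solvability of a nonlinear equation}

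In this section we correct $\bar\omega$ to an exact travelling wave. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put
\[
\gamma=\sigma^{4/3}.
\]
Let $\tilde\lambda=\lambda\circ\iota$, where $\iota$ is smooth, $0\le\iota'\le1$, $\iota\le c_0-\sigma$, $\iota(\ell)=\ell$ for $\ell\le c_0-2\sigma$, and $|\iota^{(j)}|\lesssim\sigma^{1-j}$. Put $W=\Omega\circ\tilde\lambda$.

For $w\in\cX$ even in $X$, define
\[
U=\tfrac12+\partial_Y\cG w(z_0),\qquad \Psi=\bar\psi+\cG w-UY,\qquad c=c_0+\cG w(z_0)-\partial_Y\cG w(z_0).
\]
The constants are chosen so that
\begin{equation}\label{Psi}
\Psi-c=\bar H(\log\rho)+q+\cK w .
\end{equation}
Let $\ell_1=H^{-1}(\Psi-c)$, with $\ell_1=-\infty$ where $\Psi-c\ge H(-\infty)$, and set
\[
F(\Psi)=W(\ell_1)\,\chi(\Psi/\gamma).
\]
The function $F$ is smooth because $W$ is constant near $-\infty$. In $D_1$ we write
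\[
\cV=F'(\Psi)=\cV_1+\cV_2,\qquad \cV_1=-\frac{W'(\ell_1)}{m(\ell_1)}\chi(\Psi/\gamma),\qquad \cV_2=\frac{W(\ell_1)}{\gamma}\chi'(\Psi/\gamma).
\]
Fix a small absolute constant $\rho_0>0$. We say that a quantity is \emph{moderate} if each of its derivatives in $(z,\tau)$, including the one of order zero, is bounded by a fixed power of $1/\delta$.

\begin{proposition}\label{propsteady}
For small $\sigma$ there is $w\in\cX$, even in $X$ and smooth in $\tau$, such that $\omega^0:=\bar\omega+w$ belongs to $C_c^\infty(D_1)$ and equals $F(\Psi)$ in $D_1$. In particular $\omega^0\geq0$ and $\{\Psi,\omega^0\}=0$. The quantities $\omega^0$, $\cV$ and $U$ are moderate, and
\begin{gather}
|U-\tfrac12|+\|w\|_\cX+\|\partial_\tau w\|_\cX+\|\nabla\cG w\|_{L^2\cap L^\infty}\lesssim\sigma,\label{west}\\
\|\cV\cK^\pm\|_{\cX\to\cX}\le\tfrac9{10},\qquad \|\rho^2\cV\|_\cX+\|\cV_2\|_\cX\lesssim\sigma^{1/7}.\label{Vest}
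\end{gather}
In $D_1\cap\{\rho\ge\delta_*\}$ we have
\begin{equation}\label{lest}
|\ell_1-\ell_0|+\rho|\nabla(\ell_1-\ell_0)|+|\partial_\tau\ell_1|\lesssim\sigma\rho^{1.4},\qquad |\nabla(\Psi-\Psi_0)|\lesssim\sigma\rho^{-1.05}.
\end{equation}
In $D_1\cap\{\rho\ge\rho_0\}$ we have $|\Psi-\Psi_0|+|\partial_\tau\Psi|\lesssim\sigma$.
\end{proposition}

\begin{proof}
We look for a fixed point of $\cT(w)=\mathbf 1_{D_1}F(\Psi)-\bar\omega$ in the ball $\|w\|_\cX\le C_0\sigma$. By \eqref{Psi}, \eqref{mbounds} and Lemma \ref{lemK}, the following hold in this ball when $\sigma$ is small.

\smallskip
(a) If $\rho\le\delta_*$, then $\Psi-c\ge H(\log\delta_*)-C\delta^{3/2}$. Hence $\ell_1\le\log\delta-41$, and $\cT(w)=\cV=0$.

(b) If $\delta_*\le\rho\le\rho_0$, then $\chi(\Psi/\gamma)=1$ and
\begin{equation}\label{inner}
\int_{\ell_1}^{\log\rho}m=q+\cK w,\qquad |\ell_1-\log\rho|+|\tilde\lambda(\ell_1)-\log\rho|\lesssim\frac{\rho^2+|\cK w|}{m(\log\rho)}\lesssim\rho^{1.4}.
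\end{equation}
Differentiating the identity with $w$ fixed gives $|\partial_\tau\ell_1|\lesssim|\ell_1-\log\rho|$. The mean value theorem and \eqref{mbounds} then yield
\begin{equation}\label{Tinner}
|\cT(w)|+|(\partial_\tau\cT)(w)|\lesssim\nu\,(1+\rho^{-2}|\cK w|).
\end{equation}

(c) If $\rho\ge\rho_0$, then $|\Psi-\Psi_0|+|\ell_1-\ell_0|\le C(C_0)\sigma$ and $|\cT(w)|\lesssim\sigma$. Also $|(\partial_\tau\cT)(w)|\lesssim\sigma(1+|\cV_2|)$.

\smallskip
It follows that $\|\cT(0)\|_\cX\le C\sigma$ with $C$ independent of $C_0$. We take $C_0=10C$.

By \eqref{Omid}, \eqref{inner} and Lemma \ref{lemgeo}(i),
\[
\rho^2|\cV_1|\le1.1+o(1)\ \text{ for }\rho\le3\delta,\qquad \rho^2|\cV_1|\lesssim\sigma|\log\sigma|\ \text{ for }\rho>3\delta .
\]
The function $\cV_2$ is $O(\sigma/\gamma)$ and is supported where $|\Psi_0|\lesssim\sigma$. So \eqref{layer} gives $\|\cV_2\|_\cX\lesssim\sigma^{1/6}|\log\sigma|^{1/2}$. This proves the second bound in \eqref{Vest}. By Lemma \ref{lemK}, the norm of $\cV\cK^\pm$ is at most $1.1\cdot\frac45+o(1)$, which proves the first.

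The derivative of $\cT$ is the map
\[
w'\mapsto\cV\cK w'+\big(\cG w'(z_0)-\partial_Y\cG w'(z_0)\big)\cV_2 ,
\]
and its norm is also at most $0.88+o(1)\le\frac9{10}$. Hence $\cT$ is a contraction of the ball. The map $\cT$ is smooth in $(w,\tau)$, because $\cK$ is bounded from $\cX$ to $L^\infty(D_1)$. So the fixed point is smooth in $\tau$. By (a)--(c) and Lemma \ref{lemK}, $\|\partial_\tau w\|_\cX\le10\|(\partial_\tau\cT)(w)\|_\cX\lesssim\sigma$.

From \eqref{Tinner} and (c) we get $|w|\lesssim\sigma\rho^{-1/2}$. This completes \eqref{west}. Interior gradient estimates then give
\[
|\cK w|+\rho|\nabla\cK w|+|\cK\partial_\tau w|\lesssim\sigma\rho^{3/2}.
\]
The assertions for $\rho\ge\rho_0$, and the bound for $\nabla(\Psi-\Psi_0)$, now follow from \eqref{Psi} and \eqref{mbounds}. In region (b), \eqref{inner} and $\ell_0=\log\rho-q$ imply
\begin{align*}
\int_{\ell_1}^{\ell_0}m&=\cK w+\int_{\ell_0}^{\log\rho}(1-m),\qquad m(\ell_1)\partial_\tau\ell_1=\int_{\ell_1}^{\log\rho}\partial_\tau m-\cK\partial_\tau w,\\
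m(\ell_1)\nabla(\ell_1-\ell_0)&=\big(m(\log\rho)-m(\ell_1)\big)\nabla\log\rho-(1-m(\ell_1))\nabla q-\nabla\cK w .
\end{align*}
Together with \eqref{mbounds}, these give \eqref{lest}.

Finally, $\Psi-\Psi_0$ vanishes on $Y=0$, and for $\rho\geq1$ it is $O(\sigma Y)$ by \eqref{west}. So \eqref{Q} shows that $\Psi\le0$ for $\rho\ge5/2$. Hence $\omega^0$ has compact support in $D_1$. The derivatives of $F$ are bounded by powers of $1/\delta$. Elliptic regularity for $-\Delta\Psi=F(\Psi)$, and repeated differentiation of $w=\cT(w)$ in $\tau$, show that $\omega^0$, $\cV$ and $U$ are smooth and moderate.
\end{proof}

We put $\psi^0=\cG\omega^0=\Psi+UY$. By \eqref{enbar} and \eqref{west},
\begin{equation}\label{en0}
\int_{Y>0}\omega^0=2\pi+O(\sigma),\qquad \int_{Y>0}\omega^0\psi^0=\int_{Y>0}|\nabla\psi^0|^2\approx\sigma^{-1}.
\end{equation}

\section{The linearized problems}

The physical dipole will have amplitude $\Gamma(\tau)e^{-2\tau}$ and size proportional to $e^\tau$. Up to a translation, its derivative in $\tau$ is therefore described by
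\[
\cD\omega^0=\partial_\tau\omega^0+(s(\tau)-2)\omega^0-(z-z_0)\cdot\nabla\omega^0 .
\]
The integral of $\cD\omega^0$ is of order $\sigma$. Producing it directly by a force would be too expensive. The next lemma shows that the flow can carry the eroded vorticity to the line $Y=0$, where it is cheap to remove.

\begin{lemma}\label{lemerode}
There is a moderate function $\omega^e\in C_c^\infty(D_1)$, odd in $X$, with $\|\omega^e\|_\cX\lesssim\sigma^{1/7}$ and the following property. The function $l=\cD\omega^0-\{\Psi,\omega^e\}$, extended oddly in $Y$, satisfies
\begin{equation}\label{lsmall}
\Big|\int_{\R^2}l\,\xi\Big|\lesssim\sigma^{1.6}\|\nabla\xi\|_{L^2(|z|<5)}\qquad\text{for all }\xi\in C^\infty(\R^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\Theta_1=\chi(\Psi_0/\sigma)\Theta_1$ in $D$ and $\tilde\Theta_1=0$ elsewhere. Put $J=\Omega'(\tilde\lambda(\ell_1))\chi(\Psi/\gamma)$, which vanishes for $\rho\le\delta_*$. Define
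\[
\omega^e=J\tilde\Theta_1+\cV_2\Theta_2 .
\]
The bound for $\|\omega^e\|_\cX$ follows from Lemma \ref{lemgeo}, \eqref{mbounds} and \eqref{Vest}. Both $J$ and $\cV_2$ are functions of $\Psi$. So the first identity in \eqref{Omid} gives $l=JB_1+\cV_2B_2$, where
\begin{align*}
B_1&=1+\tilde\lambda'(\ell_1)\big(\partial_\tau\ell_1-(z-z_0)\cdot\nabla\ell_1\big)-\{\Psi,\tilde\Theta_1\},\\
B_2&=\partial_\tau\Psi-(z-z_0)\cdot\nabla\Psi-\{\Psi,\Theta_2\}.
\end{align*}

Let $C_1$ be a large constant. Where $\Psi_0\ge C_1\sigma$, the truncations in $\tilde\lambda$ and $\tilde\Theta_1$ are inactive, and we subtract \eqref{theta1} from $B_1$. By \eqref{lest} and Lemma \ref{lemgeo},
\[
|B_1|\lesssim\sigma\rho^{1.4}\ \text{ for }\delta_*\le\rho\le\rho_0,\qquad |B_1|\lesssim\frac{\sigma|\log\sigma|^2}{\Psi_0}\ \text{ for }\rho\ge\rho_0 .
\]
On the rest of the support of $J$ we have $|\Psi_0|\lesssim\sigma$. There $|\tilde\lambda'|+|\{\Psi_0,\tilde\Theta_1\}|\lesssim|\log\sigma|$ and $\sigma|\nabla\tilde\Theta_1|\lesssim|\log\sigma|^2$, so $|B_1|\lesssim|\log\sigma|^2$. Since $|J|\lesssim\sigma\rho^{-2.05}$, we obtain with \eqref{layer}
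\[
|JB_1|\lesssim\sigma^2\rho^{-0.65}+\frac{\sigma^2|\log\sigma|^2}{\sigma+|\Psi_0|},\qquad \|JB_1\|_{L^{1.01}}\lesssim\sigma^{1.9}.
\]

On the support of $\cV_2$ outside $S$, Lemma \ref{lemgeo}(iii) and Proposition \ref{propsteady} give $|B_2|\lesssim\sigma$. Thus
\[
\|\cV_2B_2\|_{L^{1.01}(D_1\setminus S)}\lesssim\sigma^2\gamma^{-1}(\sigma|\log\sigma|)^{1/1.01}\lesssim\sigma^{1.6}.
\]
In $S$ we have $|B_2|\lesssim1$, and $\Psi\gtrsim Y$ by \eqref{Q} and \eqref{lest}. So in $S$ the function $\cV_2$ is supported in $\{Y\lesssim\gamma\}$, and
\[
\|Y\cV_2B_2\|_{L^2(S)}\lesssim\sigma\gamma^{1/2}=\sigma^{5/3}.
\]
In \eqref{lsmall} we may replace $\xi$ by its odd part in $Y$. The claim then follows from the Sobolev inequality in $\{|z|<5\}$ and Hardy's inequality in $S$.
\end{proof}

Next we solve the problem that determines the rate of erosion.

\begin{proposition}\label{propradial}
There are moderate $\kappa\approx\sigma^{-1}$ and $\omega^1\in C_c^\infty(D_1)$ such that the function
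\[
\psi^1=\cG\omega^1+\tfrac12X\psi^0+\tfrac32\cG(X\omega^0)
\]
satisfies
\begin{gather}
\omega^1=-\Delta\psi^1+2X\Delta\psi^0+\partial_X\psi^0,\label{first1}\\
-\kappa(\cD-\partial_Y)\omega^0+\tfrac U2(Y\partial_Y-X\partial_X)\omega^0+\{\Psi,\omega^1\}+\{\psi^1,\omega^0\}=-\kappa\,l .\label{first2}
\end{gather}
\end{proposition}

\begin{proof}
Identity \eqref{first1} holds for every $\omega^1$. Put $h=\frac12X\Psi+\frac32\cG(X\omega^0)$, which is odd in $X$. We have
\[
\partial_Y\omega^0=-\{X,\omega^0\},\qquad (Y\partial_Y-X\partial_X)\omega^0=-\{XY,\omega^0\},\qquad \{A,\omega^0\}=-\{\Psi,\cV A\}
\]
for any function $A$. So \eqref{first2} follows from
\begin{equation}\label{w1}
\omega^1=\cV(\cG\omega^1+h-\kappa X)+\kappa\,\omega^e .
\end{equation}

By \eqref{Vest} we may define $w_h=(I-\cV\cK)^{-1}(\cV h)$ and $w_e=(I-\cV\cK)^{-1}\omega^e$. Both are odd in $X$, and $\|w_e\|_\cX\lesssim\sigma^{1/7}$. Set
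\[
\kappa=\frac{\partial_X\cG w_h(z_0)}{1-\partial_X\cG w_e(z_0)},\qquad \omega^1=w_h+\kappa w_e .
\]
Then $\cK\omega^1=\cG\omega^1-\kappa X$, so \eqref{w1} holds. Elliptic regularity shows that $\omega^1$ is smooth, and that $\omega^1$ and $\kappa$ are moderate.

To estimate $\kappa$, multiply \eqref{w1} by $\partial_X\Psi$ and integrate over $Y>0$. Since $\cV\partial_X\Psi=\partial_X\omega^0$ and $\cG\partial_X\omega^0=\partial_X\Psi$, the terms containing $\omega^1$ cancel. We are left with
\[
\kappa\Big(\int\omega^0+\int\omega^e\partial_X\Psi\Big)=-\int h\,\partial_X\omega^0=\frac12\int\omega^0\Psi-\int X\omega^0\partial_X\Psi .
\]
We have $|\nabla\Psi|\lesssim1/\rho$ in $D_1$. By \eqref{en0}, the bracket on the left is $2\pi+O(\sigma^{1/7})$, and the right side is $\frac12\int\omega^0\psi^0+O(1)\approx\sigma^{-1}$.
\end{proof}

From now on $\omega^0,\omega^1,\psi^0,\psi^1$ and $\Psi$ are extended oddly in $Y$. The last linear problem describes a small imbalance between the two vortices, which makes the dipole move on a circle.

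\begin{proposition}\label{propturn}
There is a moderate $\omega^\sharp\in C_c^\infty(D_1)$ such that $\omega^\sharp$ and $\psi^\sharp=\cG^+\omega^\sharp$, extended evenly in $Y$, satisfy
\begin{equation}\label{sharp}
\{\Psi,\omega^\sharp\}+\{\psi^\sharp+\tfrac12|z|^2,\omega^0\}=0\quad\text{in }\R^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $w\in\cX$ let
\[
N(w)=\partial_Y\cG^+w(z_0)=\frac1{2\pi}\int\Big(\frac{Y-1}{\rho^2}-\frac{Y+1}{|z+z_0|^2}\Big)w\,dz .
\]
For large $A$, the function $\chi(\Psi_0-A)$ on $D_1$ is supported in $\{\rho\lesssim e^{-A}\}$. It differs from a function of $\rho$ by $O(e^{-2A})$. In $N(\chi(\Psi_0-A))$, the first term is therefore $O(e^{-3A})$, while the second has size $\approx e^{-2A}$. We fix $A$ so that the sum is not zero.

Let $w_A=\chi(\Psi-A)\mathbf 1_{D_1}$. As $\sigma\to0$ it converges uniformly to $\chi(\Psi_0-A)$, and it equals $1$ in a fixed neighborhood of $z_0$. Hence $|\cK^+w_A|\lesssim\rho^2$. By \eqref{Vest}, $(I-\cV\cK^+)^{-1}w_A=w_A+O(\sigma^{1/7})$ in $\cX$. So the value of $N$ on this function is bounded away from zero. We can thus choose $k_1\in\R$ such that
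\[
\omega^\sharp=(I-\cV\cK^+)^{-1}\big(\tfrac12\rho^2\cV+k_1w_A\big)\qquad\text{satisfies}\qquad N(\omega^\sharp)=-1 .
\]
This function is even in $X$, smooth and moderate. Since $|z|^2=\rho^2+2(Y-1)+1$, there is a constant $k_2$ with
\[
\omega^\sharp=\cV\big(\psi^\sharp+\tfrac12|z|^2\big)+k_2\cV+k_1w_A .
\]
The last two terms are functions of $\Psi$. This gives \eqref{sharp} for $Y>0$, and by parity everywhere.
\end{proof}

The sources have compact support. Hence for $j\ge0$ and $\jz=1+|z|$,
\begin{equation}\label{decay}
\jz^{1+j}|\nabla^j\psi^0|+\jz^{j}|\nabla^j\psi^1|+\frac{\jz^j|\nabla^j\psi^\sharp|}{\log(1+\jz)}\le\delta^{-C_j}.
\end{equation}
The same bounds hold for the derivatives in $\tau$.

\section{Estimates of the force}

We now place the dipole in the helical geometry. Fix $p>1$ and $1/2<\beta<\beta_p$, and put
\[
\alpha=\tfrac12-2\beta\big(1-\tfrac1p\big)>0 .
\]
Given a profile, a value of $\tau$ and a center $y^0$, we write
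\[
\Gamma=\Gamma(\tau),\quad R=b(y^0_1),\quad \mu_0=\mu(y^0_1),\quad a=e^\tau\mu_0^{-1/2},\quad \varepsilon=\frac aR,\quad \cE=\frac{R\Gamma^2}{\sigma}.
\]
Throughout this section $R\to\infty$, $\sigma\to0$, and
\begin{equation}\label{regime}
\delta=R^{o(1)},\qquad \Gamma=R^{-1/2+o(1)},\qquad e^\tau=R^{-\beta+o(1)} .
\end{equation}
Then $\sigma=R^{o(1)}$, and moderate quantities are at most $R^{o(1)}$. Also $aR=R^{1/2-\beta+o(1)}$ is bounded by a negative power of $R$.

Fix a radial function $\Xi\in C_c^\infty(\{|y|<1\})$ with $\Xi=1$ for $|y|\le\frac12$. The \emph{outgoing} $(+)$ and \emph{incoming} $(-)$ \emph{states} are the stream functions
\begin{equation}\label{state}
\pm R\Gamma\,\Xi(y-y^0)\,\psi^0\big((y-y^0)/a\big).
\end{equation}

Our solutions have the form $\varphi=R\Gamma\hat\varphi(z)$. Here $z$ is $(y-y^0)/a$, possibly rotated, and $\hat\varphi$ is supported in $\{|z|<1/a\}$. We \emph{define} $\omega$ and $g$ by \eqref{iso}. Both are then smooth, compactly supported and of zero mean. With the fast time $d\bar t=R\Gamma e^{-2\tau}dt$, we write
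\begin{equation}\label{scaled}
\omega=\Gamma e^{-2\tau}\hat\omega,\qquad \hat\omega=-\frac{\mu_0}{\mu}\dv_z\Big(\frac Rb\nabla_z\hat\varphi\Big),\qquad \mu g=\frac{\Gamma}{a^2}\frac{d\bar t}{dt}\,\cR .
\end{equation}
Let $\|\cR\|_*=\sup\{\int\cR\,\xi\,dz:\|\nabla\xi\|_{L^2(|z|<1/a)}\le1\}$. On the support we have $b\approx\mu\approx R$. So \eqref{dual} and \eqref{regime} give
\begin{equation}\label{cost}
\|\ff\|\,dt\lesssim(\sigma\cE)^{1/2}\|\cR\|_*\,d\bar t,\qquad \|g\|_{L^1\cap L^p}\,dt\le R^{-\alpha+o(1)}\|\cR\|_{L^1\cap L^p}\,d\bar t .
\end{equation}
In the same way, by \eqref{en0} and \eqref{decay}, the states satisfy
\begin{equation}\label{statenorm}
\|\vv\|^2\approx\cE,\qquad \|\omega\|_{L^1\cap L^p}\le R^{-\alpha+o(1)} .
\end{equation}
We call two stream functions \emph{close} if their difference satisfies $\|\vv\|\le R^{-1/2+o(1)}$ and $\|\omega\|_{L^1\cap L^p}\le R^{-\alpha+o(1)}$.

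We shall use the following fact. If $\cR$ has zero mean and is supported in $\{|z|<1/a\}$, then
\begin{equation}\label{logs}
\|\cR\|_*+\|\cR\|_{L^1\cap L^p}\lesssim|\log a|^2\sup\jz^2|\cR| .
\end{equation}
To see this, subtract from $\xi$ its mean over the unit disc. By Poincar\'e's inequality, the mean of $|\xi|$ over $\{|z|<r\}$ is then $O(\log(2r)\|\nabla\xi\|_{L^2})$ for $1\le r\le1/a$. Summing over dyadic annuli gives \eqref{logs}.

\begin{lemma}[Radial motion]\label{lemleg}
Fix a profile, and let $(\tau,y_1^0)$ run along a solution of $dy^0_1/d\tau=-RU/\kappa$ on which \eqref{regime} holds. Keep $y_2^0$ fixed. There is a regular solution which stays close to the corresponding outgoing states and along which $\tau$ decreases, with
\[
\|\ff\|\,dt\lesssim\cE^{1/2}\sigma^{2.1}|d\tau|,\qquad \|g\|_{L^1\cap L^p}\,dt\le R^{-\alpha+o(1)}|d\tau|,\qquad dt=R^{1-\beta+o(1)}|d\tau| .
\]
The same holds for the incoming states, with $\tau$ increasing.
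\end{lemma}

\begin{proof}
Take $z=(y-y^0)/a$ and
\[
\hat\varphi=\Xi(az)(\psi^0+\varepsilon\psi^1),\qquad \frac{d\tau}{d\bar t}=-\varepsilon\kappa,\qquad \frac{dy_1^0}{d\bar t}=aU .
\]
By \eqref{decay}, $\varphi$ is close to the outgoing state.

For $|z|\le1/a$ we have $\varepsilon|z|\le1/R$. There $b/R$ and $\mu/\mu_0$ both equal $1+\varepsilon X+O(\varepsilon|X|R^{-2})$, with corresponding bounds for their derivatives. By \eqref{scaled}, \eqref{first1} and \eqref{decay},
\[
\hat\omega=\omega^0+\varepsilon\omega^1+\omega^r,\qquad |\nabla^j\omega^r|\le R^{o(1)}\big(\varepsilon R^{-1}+a\mathbf 1_{\{|z|\ge1/(2a)\}}\big)\jz^{-2-j},\quad j=0,1 .
\]
At fixed $z$ we also have $|\partial_{\bar t}(\varepsilon\omega^1+\omega^r)|\le R^{o(1)}\varepsilon a\jz^{-2}$. The definition of $a$ gives
\[
\frac{d\log a}{d\bar t}=-\varepsilon\kappa-\frac{\varepsilon U}2\big(1+O(R^{-2})\big).
\]
Inserting \eqref{scaled} into \eqref{iso}, we find
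\[
\cR=\frac\mu{\mu_0}\Big(\partial_{\bar t}\hat\omega-\varepsilon\kappa(s(\tau)-2)\hat\omega-\frac{d\log a}{d\bar t}\,z\cdot\nabla\hat\omega-U\partial_X\hat\omega\Big)+\{\hat\varphi,\hat\omega\}.
\]
The term of order zero in $\varepsilon$ is $\{\Psi,\omega^0\}=0$. The term of order one is the left side of \eqref{first2}. The bounds above therefore give
\[
|\cR+\varepsilon\kappa\,l|\le R^{o(1)}(\varepsilon R^{-1}+a^2)\jz^{-2}=\varepsilon R^{o(1)}(R^{-1}+aR)\jz^{-2}.
\]
By \eqref{lsmall} and \eqref{logs}, $\|\cR\|_*\lesssim\varepsilon\kappa\sigma^{1.6}$ and $\|\cR\|_{L^1\cap L^p}\le\varepsilon\kappa R^{o(1)}$. The first two estimates now follow from \eqref{cost}. The third follows from $dt=e^{2\tau}|d\tau|/(\Gamma a\kappa)$.

For the incoming states we use the symmetry $\varphi(t)\mapsto-\varphi(-t)$ of \eqref{iso}.
\end{proof}

\begin{lemma}[Turning]\label{lemturn}
Given an outgoing state, there is a regular solution which starts close to it and ends close to an incoming state with the same profile, $\tau$ and $y^0_1$. Its duration is at most $R^{-2\beta+o(1)}$, and
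\[
\int\|\ff\|\,dt\le R^{-1/2+o(1)},\qquad \int\|g\|_{L^1\cap L^p}\,dt\le R^{-\alpha+o(1)} .
\]
The same holds with the two kinds of states interchanged.
\end{lemma}

\begin{proof}
Freeze $\tau,R,\mu_0$ and $a$ at their initial values, and put $\theta=R^{-1/2}$. In complex notation, let
\[
\frac{dy^0}{d\bar t}=aUe^{i\theta\bar t},\qquad z=e^{-i\theta\bar t}\,\frac{y-y^0}a,\qquad \hat\varphi=\Xi(az)(\psi^0+\theta\psi^\sharp).
\]
The center moves on a circle of radius $aU/\theta\le R^{-1/2}$. After half a turn, $y^0_1$ is back at its initial value. Since $\psi^0(-z)=-\psi^0(z)$, the interval $0\le\theta\bar t\le\pi$ leads from an outgoing state to an incoming one. The interval $\pi\le\theta\bar t\le2\pi$ does the converse.

Now $b/R$ and $\mu/\mu_0$ equal $1+O(\varepsilon/\theta+\varepsilon|z|)$, and $\varepsilon\le R^{-2}$. By \eqref{decay}, $\hat\omega=\omega^0+\theta\omega^\sharp+\omega^r$, where for $j=0,1$
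\[
|\nabla^j\omega^r|\le R^{o(1)}\big(\theta^3+\theta\mathbf 1_{\{|z|\ge1/(2a)\}}\big)\jz^{-2-j},\qquad |\partial_{\bar t}\omega^r|\le R^{o(1)}\theta^3\jz^{-2}.
\]
In the rotating frame,
\[
\cR=\frac\mu{\mu_0}\Big(\partial_{\bar t}\hat\omega-\big\{UY-\tfrac\theta2|z|^2,\hat\omega\big\}\Big)+\{\hat\varphi,\hat\omega\}.
\]
The terms of order zero and one in $\theta$ vanish, by Proposition \ref{propsteady} and \eqref{sharp}. Since $a\le\theta$, we get $|\cR|\le R^{o(1)}\theta^2\jz^{-2}$. Half a turn takes the fast time $\pi/\theta$. The lemma follows from \eqref{cost} and \eqref{logs}.
\end{proof}

\begin{lemma}[Gluing]\label{lemglue}
Consider two states with the same sign, $\tau$ and $y^0$. Suppose that their profiles agree on $[\tau-\Lambda,\tau]$, and that their values of $\sigma$ differ by a factor of at most $2$. Let $\varphi_-$ and $\varphi_+$ be solutions from Lemma \ref{lemleg} or Lemma \ref{lemturn}, such that $\varphi_-$ ends close to the first state and $\varphi_+$ starts close to the second. Then they can be joined to a regular solution on an arbitrarily short time interval, on which
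\[
\int\|\ff\|\,dt\lesssim\cE^{1/2}\big(\sigma^{3/2}+e^{-\sigma\Lambda/4}\big)+R^{-1/2+o(1)},\qquad \int\|g\|_{L^1\cap L^p}\,dt\le R^{-\alpha+o(1)} .
\]
\end{lemma}

\begin{proof}
Mark the quantities of the two states by the subscripts $\pm$. We have $\psi^0=\bar\psi+\cG w$, where $\|\nabla\cG w\|_{L^2}\lesssim\sigma$ and $|\cG w|\lesssim\sigma/\jz$. Moreover
\[
\int_{Y>0}|\nabla(\bar\psi_+-\bar\psi_-)|^2=2\pi\int_{-\infty}^{-\Lambda}(m_+-m_-)^2d\ell\lesssim\sigma^{-1}e^{-\sigma\Lambda/2}.
\]
Together with \eqref{statenorm}, this shows that $\|\vv_+-\vv_-\|$ and $\|\omega_+-\omega_-\|_{L^1\cap L^p}$ obey the two stated bounds at the junction.

The formulas defining $\varphi_\pm$ extend smoothly a little beyond the junction. On an interval of length $t_*$ around it, take $\varphi=(1-\vartheta)\varphi_-+\vartheta\varphi_+$, where $\vartheta(t)$ increases smoothly from $0$ to $1$. Then $g=\vartheta'(\omega_+-\omega_-)+g_1$. The function $g_1$ has zero mean, and it is bounded and compactly supported uniformly in $t_*$. Its contribution tends to zero as $t_*\to0$.
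\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm3}}

For Theorem \ref{thm1} we have $\beta_p>1$, and we fix $1<\beta<\beta_p$. For Theorem \ref{thm3} the number $\beta\in(\frac12,1)$ is given. For $n\ge n_0$, with $n_0$ large, put
\begin{gather*}
\sigma_n=n^{-0.99},\qquad \Lambda_n=n^{1.04},\qquad L_n=n^{1.05},\\
\tau_n=-2\beta L_n,\qquad \bar\tau_n=\tau_n-4\Lambda_n,\qquad u_n=\tau_n-5\Lambda_n .
\end{gather*}
Then $\sigma_n\Lambda_n=n^{0.05}$, and
\begin{equation}\label{incr}
L_{n+1}-L_n=(1.05+o(1))\sigma_n\Lambda_n,\qquad \tau_{n+1}-\bar\tau_n=(4+o(1))\Lambda_n .
\end{equation}

We choose two $(\sigma_n,u_n)$-profiles $\Gamma_n^{\rm out}$ and $\Gamma_n^{\rm in}$. They coincide on $(-\infty,\bar\tau_n]$ and have slope $2\sigma_n$ on $[u_n,\bar\tau_n]$.

The profile $\Gamma_n^{\rm in}$ has slope $\sigma_{n+1}$ on $[\bar\tau_n+1,\infty)$, and it is normalized by $\Gamma_n^{\rm in}(\tau_{n+1})=e^{-L_{n+1}}$. By \eqref{incr},
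\[
\log\Gamma_n^{\rm in}(\bar\tau_n)=-L_n-(5.05+o(1))\sigma_n\Lambda_n .
\]

The profile $\Gamma_n^{\rm out}$ has slope $2\sigma_n$ on $[\bar\tau_n,u_n^*]$ and slope $\sigma_n$ on $[u^*_n+1,\infty)$. Its logarithm increases by $\sigma_n(4\Lambda_n+u_n^*-\bar\tau_n+O(1))$ between $\bar\tau_n$ and $\tau_n$. By the intermediate value theorem there is $u_n^*=\bar\tau_n+(1.05+o(1))\Lambda_n$ for which $\Gamma_n^{\rm out}(\tau_n)=e^{-L_n}$. With this choice,
\begin{equation}\label{match}
\Gamma_n^{\rm in}=\Gamma_{n+1}^{\rm out}\quad\text{on }[\tau_{n+1}-\Lambda_n,\tau_{n+1}] .
\end{equation}

The \emph{$n$-th cycle} consists of four steps.
\begin{enumerate}
\item[(i)] Outgoing radial motion with profile $\Gamma_n^{\rm out}$, from $\tau=\tau_n$ to $\tau=\bar\tau_n$.
\item[(ii)] A turn.
\item[(iii)] Incoming radial motion with profile $\Gamma_n^{\rm in}$, from $\tau=\bar\tau_n$ to $\tau=\tau_{n+1}$.
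\item[(iv)] A turn.
\end{enumerate}
Each step begins at the center where the preceding one ended. Consecutive steps are joined by Lemma \ref{lemglue} with $\Lambda=\Lambda_n$. Between two cycles this is allowed by \eqref{match}. The first center is chosen so that $\cE=1$.

\begin{lemma}\label{lemcycle}
If $n_0$ is large, then $\cE\approx1$ throughout the construction. In the $n$-th cycle we have $\log R=(2+o(1))L_n$ and
\begin{equation}\label{cyclecost}
\int\|\ff\|\,dt\lesssim n^{-1.03},\qquad \int\|g\|_{L^1\cap L^p}\,dt\le e^{-\alpha L_n}.
\end{equation}
The duration of the cycle is $e^{(2(1-\beta)+o(1))L_n}$.
\end{lemma}

\begin{proof}
In the $n$-th cycle,
\[
e^{-5\Lambda_n}\le\delta\le e^{-\Lambda_n}\le e^{-1/\sigma_n},\qquad \log\Gamma=-L_n+O(\sigma_n\Lambda_n),\qquad \tau=-2\beta L_n+O(\Lambda_n).
\]
Let $C_2$ be a large constant. As long as $C_2^{-1}\le\cE\le C_2$, we have $\log R=(2+o(1))L_n$. Since $\Lambda_n=o(L_n)$, the conditions \eqref{regime} then hold, and Lemmas \ref{lemleg}--\ref{lemglue} apply. They bound $\int\|\ff\|\,dt$ over the cycle by
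\[
C\,C_2^{1/2}\big(\Lambda_n\sigma_n^{2.1}+\sigma_n^{3/2}+e^{-\sigma_n\Lambda_n/4}\big)+e^{-L_n/2}.
\]
We have $\Lambda_n\sigma_n^{2.1}=n^{-1.039}$, so the first bound in \eqref{cyclecost} follows. The same lemmas give the second bound and the duration.

The bounds \eqref{cyclecost} are summable. By \eqref{apriori}, the total change of $\|\vv\|$ is therefore as small as we wish when $n_0$ is large. By \eqref{statenorm}, $\cE$ then stays in a compact subinterval of $(0,\infty)$ that does not depend on $C_2$. The function $\cE$ is continuous within a cycle, and between cycles it changes by the factor $\sigma_n/\sigma_{n+1}\to1$. So for $C_2$ large it never leaves $[C_2^{-1},C_2]$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{thm1} and \ref{thm3}.}
Let $T$ be the total duration of the cycles. By Lemma \ref{lemcycle}, $T<\infty$ if $\beta>1$. If $\beta<1$, then $T=\infty$, and in the $n$-th cycle $\log t=(2(1-\beta)+o(1))L_n$ as $n\to\infty$. In that case $R=t^{1/(1-\beta)+o(1)}$.

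We have $\|\vv(0)\|\approx1$. The scaling $\varphi\mapsto c\,\varphi(x,ct)$, with a constant $c\approx1$, makes this norm equal to one. By \eqref{statenorm} and \eqref{cyclecost}, condition \eqref{small} holds when $n_0$ is large. Property (1) follows from \eqref{apriori}. Property (2) holds because $\varphi$ is supported in $\{|y-y^0|<1\}$ and $0<b'<1$. Thus $\varphi$, $\omega$ and $g$ vanish on any given compact set when $t$ is near $T$. So if $T<\infty$, their extensions by zero are smooth.

It remains to prove (3). By \eqref{west}, \eqref{decay} and the formula for $\bar\psi$, the integral of $|\nabla\hat\varphi|^2$ outside the two discs $\{|z\mp z_0|\le\sigma\}$ is $O(|\log\sigma|)$. The corresponding energy is $O(\sigma|\log\sigma|)$, which tends to zero. This persists on the gluing intervals if they are short enough.

The distance between helices corresponds to the metric $(|x|/b)^2|dy|^2$. So the two discs generate helical tubes of radius $\approx\sigma a$ at distance $\approx a$, and $a\to0$. These tubes cut the plane $x_3=0$ in an area $O(e^{2\tau})$. Hence $\|\vv\|_{L^\infty}\gtrsim e^{-\tau}=R^{\beta+o(1)}$. This proves (3) and the last assertion of Theorem \ref{thm3}. \qed

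\section{Proof of Theorem \ref{thm2}}

In this section $\beta=\beta_p\in(\frac14,1]$, and constants may depend on $p$.

\begin{lemma}\label{lemL4}
We have $\|b^{-\beta/2}\vv\|_{L^4}\lesssim\|\vv\|+\|\omega\|_{L^p}$.
\end{lemma}

\begin{proof}
On bounded sets this follows from interior elliptic estimates and the embedding $W^{1,4/3}\subset L^4$. For $j\ge2$ let $\Sigma_j=\{j<y_1<j+1\}$ and $\Sigma_j'=\{j-1<y_1<j+2\}$. On these sets $b\approx\mu\approx j$ and $|\vv|\approx j^{-1}|\nabla_y\varphi|$.

Put $e_j=\|\vv\|_{L^2(\Sigma_j',dx)}$ and $d_j=e_j+\|\omega\|_{L^p(\Sigma_j',dx)}$. By \eqref{iso}, $\Delta_y\varphi-(b'/b)\partial_{y_1}\varphi=-b\mu\omega$. Interior estimates, with respect to the measure $dy$, give
\[
\|\nabla\varphi\|_{L^2(\Sigma_j')}\lesssim j^{1/2}e_j,\qquad \|\nabla\varphi\|_{W^{1,p}(\Sigma_j)}\lesssim j^{2-1/p}d_j .
\]
Since $\beta(1-1/p)=1/4$, the Gagliardo--Nirenberg inequality $\|u\|_{L^4}\lesssim\|u\|_{L^2}^{1-\beta}\|u\|_{W^{1,p}}^\beta$ holds on $\Sigma_j$. Therefore
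\[
\|\vv\|_{L^4(\Sigma_j,dx)}\lesssim j^{-3/4}(j^{1/2}e_j)^{1-\beta}(j^{2-1/p}d_j)^\beta=j^{\beta/2}e_j^{1-\beta}d_j^\beta .
\]
It remains to sum $e_j^{4-4\beta}d_j^{4\beta}$. If $p\le2$, we use $e_j\le d_j$ and $(d_j)\in\ell^2\subset\ell^4$. If $p>2$, then $4-4\beta>2$, and we use $(e_j)\in\ell^2$ and $(d_j)\in\ell^\infty$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
The number $M$ is finite by \eqref{apriori}. Let $I=\int_{R_1}^{R_2}r^{-\beta}dr$. Let $\xi=\xi(|x|)$ be the function that equals $0$ for $|x|\le R_1$, equals $1$ for $|x|\ge R_2$, and has $\xi'(r)=r^{-\beta}/I$ in between.

We work on $\R^2\times(\R/2\pi\mathbb Z)$ and average over $x_3$. For helical scalars this agrees with integration over the plane $x_3=0$. Since $\omega$ and $g$ have compact support and zero mean, $\vv$ and $\ff$ decay exponentially in $|x|$. This justifies the integrations by parts below. We have
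\begin{equation}\label{local}
\frac12\frac d{dt}\int\xi|\vv|^2=\int\Big(\frac{|\vv|^2}2+P\Big)\vv\cdot\nabla\xi+\int\xi\,\ff\cdot\vv .
\end{equation}

The radial component of $\vv$ is $|x|^{-1}\partial_{y_2}\varphi$. By helical symmetry, $\vv\cdot\nabla\xi$ therefore has zero mean in $x_3$. Let $h$ be the decaying solution of $-\Delta h=\vv\cdot\nabla\xi$ with zero mean in $x_3$. Since $-\Delta P=\partial_i\partial_j(v_iv_j)$,
\[
\int P\,\vv\cdot\nabla\xi=\int\nabla^2h:\vv\otimes\vv .
\]

The weight $\varpi=(16+|x|^2)^{\beta/2}\approx b^\beta$ satisfies $|\nabla\varpi|\le\varpi/8$ and $|\nabla^2\varpi|\lesssim\varpi$. Test the equation for $h$ with $\varpi^2h$, and use Poincar\'e's inequality $\|\varpi h\|\le\|\varpi\partial_3h\|$. This gives $\|\varpi\nabla h\|\lesssim\|\varpi\,\vv\cdot\nabla\xi\|$. The identity $\|\nabla^2(\varpi h)\|=\|\Delta(\varpi h)\|$ then yields
\[
\|\varpi\nabla^2h\|\lesssim\|\varpi\,\vv\cdot\nabla\xi\|\lesssim M/I .
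\]
By Lemma \ref{lemL4}, $\|\varpi^{-1}|\vv|^2\|\lesssim M^2$. So the first integral on the right of \eqref{local} is $O(M^3/I)$. Thus $E=\int\xi|\vv|^2$ satisfies
\[
E'\le CM^3/I+2\|\ff\|\sqrt E .
\]
Integrating this inequality gives \eqref{tight}.

Suppose that $T<\infty$. Since $\beta\le1$, we have $I\to\infty$ as $R_2\to\infty$. In \eqref{tight} choose first $t_0$ close to $T$, then $R_1$ large, and then $R_2$ large. This gives
\[
\lim_{R_2\to\infty}\limsup_{t\to T}\|\vv(t)\|_{L^2(|x|>R_2)}=0 .
\]
Moreover, $\vv(t)$ is bounded in $W^{1,p}_{\rm loc}(\R^2)$. So every sequence $\vv(t_j)$ with $t_j\to T$ has a subsequence that converges in $L^2$.

For $\xi\in C_c^\infty(\R^2)$, the function $\int\vv\cdot\vv[\xi]\,dx=\int\omega\xi\,dx$ has an integrable time derivative, by \eqref{vort} and Lemma \ref{lemL4}. Hence it has a limit as $t\to T$. Each $\vv(t)$ lies in the $L^2$ closure of the fields $\vv[\xi]$. So the limit of $\vv(t_j)$ does not depend on the sequence, and $\vv(t)$ converges strongly.

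Suppose finally that $T=\infty$ and $\beta<1$. With $R_2=At^{1/(1-\beta)}$ we have $I/t\to A^{1-\beta}/(1-\beta)$. In \eqref{tight} let $t\to\infty$, then $R_1\to\infty$, and then $t_0\to\infty$. This gives \eqref{speed}. \qed

\end{document}
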